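\documentclass[aps,prd,onecolumn,nofootinbib]{revtex4-2}
\usepackage{amsmath,amssymb,slashed}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\cA}{{\cal A}}
\newcommand{\fg}{\mathfrak g}

\begin{document}

\title{Regulator dependence of the non-local field-antifield anomaly in every even dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Abreu found that two regulators give the same anomaly for the chiral Schwinger model in the non-locally regularized Batalin-Vilkovisky formalism. We compare all smooth cutoff profiles, for a Weyl fermion in an external gauge field with any compact group and in any even dimension. The parity-odd part of the anomaly is always exactly the Bardeen-Zumino polynomial, and the cutoff function supplies its transgression parameter. The whole finite part is independent of the profile if and only if the dimension is two, or the dimension is four and the gauge field is abelian. The four-dimensional non-abelian anomalies are in one-to-one correspondence with the points of an open half-space in $\mathbb R^3$. Its boundary comes from a Bogomolny inequality and contains the Pauli-Villars anomaly, which can be approached but never reached. We also treat the Fujikawa operator of a background field.
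\end{abstract}

\maketitle

\section{Introduction}

The non-local regularization (NLR) \cite{EMKW,KW} splits each propagator into a smeared part and a shadow part, and discards the loops made of shadow lines only. The classical symmetries survive in a deformed version, so that an anomaly appears as a finite Jacobian. Abelian anomalies were studied in this way in \cite{Hand,CDM}.

In the field-antifield formalism of Batalin and Vilkovisky (BV) \cite{BV} this Jacobian is the quantity $\Delta S$, which has no meaning until it is regularized. The Pauli-Villars (PV) treatment is due to Troost, van Nieuwenhuizen and Van Proeyen \cite{TNP}, who also showed that a change of regulator changes the anomaly by the variation of a local counterterm. The NLR was brought into the BV framework by Par\'{\i}s \cite{Paris}.

Abreu \cite{Abreu} raised a finer question: do different regulators give the \emph{same expression}, with no counterterm? He obtained a positive answer for two regulators in the chiral Schwinger model (CSM) \cite{JR}, and proposed the extension to higher dimensions.

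The closest results that we know concern four dimensions and the Wilson renormalization group, whose one-loop traces have the same form as those of the NLR. Bonini and Vian \cite{BoV} showed, graph by graph, that the parity-odd anomaly does not depend on the cutoff function. They, and Bonini and Tricarico \cite{BT} for the pure gauge theory, expressed symmetry-restoring couplings as integrals of that function. Later treatments use antifields \cite{IISS} or the gradient flow \cite{MSS}. Cohen, Lu and Zhang \cite{CLZ} compared a family of Fujikawa-like regulators, again in four dimensions. In arbitrary dimension the cohomology class of the anomaly is known from the descent equations \cite{ZWZ,BZ} and from the heat kernel \cite{Leut}. The class does not tell which representative a regulator produces. In eight dimensions, for example, even the parity-odd part could be shifted by the variation of $\int\tr A^4(dA)^2$.

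The purpose of this paper is to answer Abreu's question in every dimension $2n$. We consider a Weyl fermion coupled to an external field $A$ with values in a Lie algebra $\fg\neq0$ of anti-Hermitian matrices. The square of the smearing operator is $K(-\partial^2/\Lambda^2)$. The \emph{profile} $K$ is any real smooth function on $[0,\infty)$ with $K(0)=1$ that decreases rapidly together with its derivatives. We prove the following.
\begin{enumerate}
\item[(i)] For all $n$, $\fg$ and $K$, the parity-odd anomaly is exactly the Bardeen-Zumino polynomial (\ref{BZ}). The parity-even anomaly is the variation of the counterterm (\ref{MK}).
\item[(ii)] The finite part of the anomaly is the same for all $K$ if and only if $2n=2$, or $2n=4$ and $\fg$ is abelian.
\item[(iii)] For $2n=4$ and non-abelian $\fg$, two profiles give the same anomaly if and only if they have the same three numbers $(m,J,E)$ defined in (\ref{mJE}). The triples that occur are exactly those with $E>1/3$. The PV anomaly has $E=1/3$.
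\end{enumerate}
As far as we know, the identity (\ref{BZ}) for an arbitrary profile is new for $2n>4$, and so are the criterion (ii) and the classification (iii). The polynomial itself and the triviality of the parity-even part are classical.

Section II fixes the model and section III describes its non-localization. In section IV we obtain the regularized $\Delta S$ and compare regulators at finite cutoff. Statements (i)--(iii) are established in section V, which ends with the Fujikawa regulator. Section VI contains the conclusions.

\section{The Field-Antifield Formalism for Weyl Fermions}

We work on a flat Euclidean torus of dimension $2n$, with antiperiodic spinors and smooth periodic gauge fields. The matrices $\gamma^\mu$ are Hermitian and
\begin{equation}
\gamma_*=(-i)^n\gamma^1\cdots\gamma^{2n},\qquad
\tr\gamma_*\gamma^{\mu_1}\cdots\gamma^{\mu_{2n}}=(2i)^n\epsilon^{\mu_1\ldots\mu_{2n}} .
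\end{equation}
We write $\tr$ for matrix traces, $\Tr$ for the functional trace on Dirac spinors, and $\Tr_\pm X=\frac12\Tr(1\pm\gamma_*)X$. The classical action is
\begin{equation}
S_{cl}=\int\bar\psi D_A\psi,\qquad D_A=\gamma^\mu(\partial_\mu+A_\mu),\qquad\gamma_*\psi=\psi .
\end{equation}
It is invariant under
\begin{equation}
\delta\psi=-c\psi,\qquad\delta\bar\psi=\bar\psi c,\qquad\delta D_A=[D_A,c].
\end{equation}
Everything below is linear in the ghost $c$, so we may treat it as a commuting parameter.

The BV action $S$ is obtained by coupling each BRST variation to an antifield. Only the fermions are integrated over. Hence $\Delta S$ is the logarithm of the Berezinian of the infinitesimal transformation of $\psi$ and $\bar\psi$. We call it the anomaly $\cA$, which fixes our sign convention. A counterterm changes $\cA$ by a variation $\delta M$.

\section{The Non-local Regularization}

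We follow \cite{KW,Paris}. To cover both kinds of regulator considered in \cite{Abreu}, we take as kinetic operator $D_B$, where $B$ is a fixed background with $\delta B=0$. The regulator is ${\cal R}=D_B^2$. For $B=0$ it is the Laplacian, and otherwise it is the operator of Fujikawa \cite{Fuji}. The squared smearing operator, the shadow propagator and the interaction are
\begin{equation}
\epsilon^2=K(-D_B^2/\Lambda^2)\equiv K,\qquad H=\frac{1-K}{D_B},\qquad V=D_A-D_B .
\end{equation}
The usual choice is $K(y)=e^{-y}$. Since $K(0)=1$, the operator $H$ is a smooth bounded function of $D_B$, with $\|H\|=O(\Lambda^{-1})$. We take $\Lambda$ large enough that $\|H\|\,\|V\|<1$.

With shadow fields $\chi,\bar\chi$, the auxiliary action is
\begin{equation}
\tilde S=\int\left[\bar\psi K^{-1}D_B\psi+\bar\chi H^{-1}\chi+(\bar\psi+\bar\chi)V(\psi+\chi)\right].
\end{equation}
The shadow equations of motion give $\psi+\chi=(1+HV)^{-1}\psi$ and $\bar\psi+\bar\chi=\bar\psi(1+VH)^{-1}$. The non-localized action is therefore
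\begin{equation}
S_\Lambda=\int\bar\psi\left[K^{-1}D_B+V(1+HV)^{-1}\right]\psi ,
\end{equation}
and it is invariant under $\delta D_A=[D_A,c]$ combined with
\begin{equation}\label{nlbrst}
\delta_\Lambda\psi=-Kc\,(1+HV)^{-1}\psi,\qquad
\delta_\Lambda\bar\psi=\bar\psi\,(1+VH)^{-1}cK .
\end{equation}
The inverses of $K$ and $H$ enter neither the Feynman rules nor any formula below, so these functions may have zeros.

\section{The Extended (BV) Non-local Regularization}

In the non-localized BV action the antifields couple to (\ref{nlbrst}). Applying $\Delta$ we get
\begin{equation}\label{anom}
\cA=\Tr_+\left[c\,(1+HV)^{-1}K\right]-\Tr_-\left[c\,K(1+VH)^{-1}\right],
\end{equation}
which is the formula of \cite{Paris} for our model. We write $\cA=\cA^{\rm odd}+\cA^{\rm even}$ for the parts with and without $\gamma_*$.

\subsection{The expansion in the cutoff}

The traces that we need are Neumann series of products in which at least one factor decreases rapidly in momentum. That factor has trace norm $O(\Lambda^{2n})$ or smaller, and each $H$ is $O(\Lambda^{-1})$. So finitely many terms contribute to a given order in $1/\Lambda$. For $B=0$ we evaluate them on plane waves,
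\begin{equation}\label{plane}
\Tr X=\int d^{2n}x\int\frac{d^{2n}p}{(2\pi)^{2n}}\,\tr\left(e^{-ipx}Xe^{ipx}\right).
\end{equation}
The integrands are smooth and rapidly decreasing in $p/\Lambda$. By Poisson summation, replacing the momentum sum by an integral costs less than any power of $1/\Lambda$. In (\ref{plane}) a function of momentum is evaluated at $p-i\partial$, with $\partial$ acting on everything to its right. Taylor's formula with remainder gives one factor $1/\Lambda$ for each derivative.

For $B\ne0$ we use the standard fact that $K$ and $\Lambda H$ are semiclassical pseudodifferential operators, whose symbols have expansions in $1/\Lambda$ with coefficients polynomial in $B$ and its derivatives \cite{HR}.

Give weight one to $A$, $B$ and $\partial$. In both cases each trace is then an asymptotic sum of local functionals, with the factor $\Lambda^{2n-N}$ in weight $N$. Rotation invariance makes $N$ even. Up to $O(\Lambda^{-2})$, the anomaly consists of power divergences and of a \emph{finite part} of weight $2n$. Two anomalies will be called the same when all these terms agree.

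\subsection{Change of regulator}

Write $D=D_A$ and introduce the full shadow propagator $G=(1+HV)^{-1}H=H(1+VH)^{-1}$. It satisfies
\begin{equation}
1-GD=(1+HV)^{-1}K,\qquad 1-DG=K(1+VH)^{-1} .
\end{equation}
Both operators are smoothing, and
\begin{equation}\label{param}
\cA=\Tr_+c\,(1-GD)-\Tr_-c\,(1-DG).
\end{equation}
For two regulators $(K_1,B_1)$ and $(K_2,B_2)$, the difference $G_2-G_1=(1-G_1D)G_2-G_1(1-DG_2)$ is smoothing too. Cyclicity of the trace then gives
\begin{equation}\label{oneform}
\cA_1-\cA_2=\Tr_+\left[(G_2-G_1)\,\delta D\right].
\end{equation}

The right side, regarded as a one-form on the space of gauge fields, is closed. Indeed, a variation $D'$ of $D$ changes $G_i$ by $-G_iD'G_i$. It therefore changes $\Tr_+[(G_2-G_1)D'']$ by
\[
-\tfrac12\Tr_+\left[(G_2-G_1)D'(G_2+G_1)D''+(G_2+G_1)D'(G_2-G_1)D''\right],
\]
which is symmetric in $D'$ and $D''$. Integrating along the ray $uA$ we find, at finite $\Lambda$,
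\begin{equation}\label{M12}
\cA_1-\cA_2=\delta M_{12},\qquad M_{12}=\int_0^1du\,\Tr_+\left[(G_2-G_1)\big|_{uA}\,\slashed A\right].
\end{equation}
This is the NLR version of the result of \cite{TNP}. The same argument applies to $\cA^{\rm even}$, with $\frac12\Tr$ in place of $\Tr_+$. For $B_1=B_2=0$ it gives
\begin{equation}\label{Meven}
M_{12}^{\rm even}=\sum_{k\ge1}\frac{(-1)^k}{2k}\Tr\left[(H_1\slashed A)^k-(H_2\slashed A)^k\right].
\end{equation}

The even part is trivial by itself, as in the heat kernel approach \cite{Leut}. To see it, let $K_A=K(-D^2/\Lambda^2)$ and $G_F=(1-K_A)/D$. Since $G_F$ commutes with $D$, the even part of (\ref{param}) vanishes when $G$ is replaced by $G_F$. Hence $\cA^{\rm even}=\frac12\Tr[(G_F-G)\delta D]$.

For small $A$ the operator $D$ is invertible, and we split $G_F-G=(D^{-1}-G)-K_AD^{-1}$. The first piece gives a closed one-form by the argument above. The second gives the variation of $\frac14\Tr\ell(-D^2/\Lambda^2)$, where $\ell(y)=\int_y^\infty K(y')\,dy'/y'$. Therefore
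\begin{equation}\label{MK}
\cA^{\rm even}=\delta M_K,\qquad M_K=\frac12\int_0^1du\,\Tr\left[(G_F-G)\big|_{uA}\,\slashed A\right].
\end{equation}
Each order in $1/\Lambda$ of this identity is local and polynomial in $A$, so it holds for all $A$.

\section{The Extended Non-local Regularization of Chiral Fermions in $2n$ Dimensions}

Until the last subsection we take $B=0$. We use the variables
\begin{equation}
y=\frac{p^2}{\Lambda^2}=e^s,\qquad t=1-K(y),\qquad\dot t=\frac{dt}{ds}.
\end{equation}
The function $t$ goes from $0$ to $1$, not necessarily monotonically. The symbol of $H$ is $-ih(p)$, with $h=t\,\slashed p^{-1}$. For a quantity $X$ that depends on the profile, we write $X_{12}=X[K_1]-X[K_2]$. In integrals, the subtraction is made in the integrand.

\subsection{The parity-odd part}

From (\ref{anom}) we have
\begin{equation}\label{odd0}
\cA^{\rm odd}=\tfrac12\Tr\gamma_*c\left[(1+HV)^{-1}K+K-KV(1+HV)^{-1}H\right].
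\end{equation}
The middle term has zero spinor trace. In the last term, evaluated by (\ref{plane}), the final $H$ is just the matrix $-ih(p)$. We carry it around the spinor trace to the front, and it changes sign on passing $\gamma_*$.

A term of weight $N$ is a word of $N$ letters $\partial_\mu$ and $A_\mu$, each with a factor $-i$. The word is contracted with a momentum integral that is an invariant pseudotensor of rank $N$. This vanishes for $N<2n$, so $\cA^{\rm odd}$ has no divergences. For $N=2n$ it is a multiple of $\epsilon^{\mu_1\ldots\mu_{2n}}$, which has two consequences.

First, the word becomes an exterior form in $x$, with $\partial_\mu$ replaced by $d$. Only the first-order Taylor term of each function of $p-i\partial$ survives, since the higher ones are symmetric. Second, the coefficient of the word is $1/(2n)!$ times the integral of the form obtained by contracting its momentum tensor with $dp_{\mu_1}\wedge\cdots\wedge dp_{\mu_{2n}}$. This use of momentum-space forms is borrowed from index theory \cite{Fed}.

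Let $\theta=\slashed p^{-1}d\slashed p$. Then $d\theta=-\theta^2$, and
\[
h\,d\slashed p=t\theta,\qquad dh\wedge d\slashed p=dt\,\theta-t\theta^2 .
\]
We work in the ordinary, ungraded tensor product of forms in $p$ with operators on forms in $x$. With the factors $-i$ removed, $HV$ becomes
\begin{equation}
U=t\theta\otimes A+(dt\,\theta-t\theta^2)\otimes(d\circ A),
\end{equation}
and a factor $K$ standing on the left becomes $(1-t)-dt\otimes d$. The finite part of (\ref{odd0}) is thus
\begin{align}
\cA^{\rm odd}&=\frac{(-1)^n}{2(2\pi)^{2n}(2n)!}\int_x\int_p\tr\left[\gamma_*c\,P\,(1+U)^{-1}1\right],\label{odd1}\\
P&=(1-t)(1+t\theta\otimes A)-t\,dt\,\theta\otimes(d\circ A),\nonumber
\end{align}
where the integrals select the forms of degree $2n$.

Terms without $dt$ vanish, because $\gamma_*$ commutes with $\theta$ and so $\tr\gamma_*\theta^{2n}=0$ by cyclicity. Terms with two factors $dt$ vanish as well. What remains has the form $dt\wedge\tr\gamma_*\theta^{2n-1}\otimes Y(t)$, with $Y$ polynomial in $t$. Its momentum integral is $W\int_0^1Y\,dt$, where $W$ is the integral of $\tr\gamma_*\theta^{2n-1}$ over a sphere of any radius. At this point the profile has dropped out. On the unit sphere $\theta=\slashed p\,d\slashed p$ and $\theta^2=-(d\slashed p)^2$, so Stokes' theorem gives
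\begin{equation}\label{W}
W=(-1)^{n-1}\int_{|p|\le1}\tr\gamma_*(d\slashed p)^{2n}=(-1)^{n-1}(2\pi i)^n\frac{(2n)!}{n!}.
\end{equation}

We now compute $Y$ in all degrees at once. Define
\begin{equation}
\nabla=d+tA,\qquad F_t=\nabla^2=t\,dA+t^2A^2,\qquad\Phi=(1-F_t)^{-1}.
\end{equation}
The Bianchi identity reads $d\Phi=-t[A,\Phi]$. The powers of $\theta$ only count letters, so we omit them. The part of $1+U$ without $dt$ then factorizes:
\[
1+tA-t\,d\circ A=(1-d)(1+\nabla).
\]
Moving $dt$ to the front reverses the sign of every letter on its left, and turns this operator into $(1+d)(1-\nabla)$. Put
\[
r=[(1-d)(1+\nabla)]^{-1}1=\Phi(1-tA),\qquad\beta=d(Ar).
\]
The factor $dt$ comes either from $P$ or from one $U$. Since $(1+d)^{-1}\beta=\beta$, the two possibilities give
\begin{equation}
Y=-t\beta-(1-t)(1-tA)(1-\nabla)^{-1}\beta .
\end{equation}
Using $1-tA=(1-\nabla)+d$ and $(1-\nabla)^{-1}\beta=\Phi(1+tA)\beta$, we obtain
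\begin{equation}
Y=-dZ,\qquad Z=Ar+(1-t)\Phi(1+tA)\beta .
\end{equation}

Applying $d$ to the equation $r+tAr-t\beta=1$ gives $t\beta=-dr$, that is, $\beta=[A,\Phi]+d(\Phi A)$. We need only the part $Z'$ of $Z$ of odd degree,
\[
Z'=A\Phi+(1-t)\left\{\Phi A\Phi-\Phi^2A+t\,\Phi A\,d(\Phi A)\right\}.
\]
From the Bianchi identity and $\Phi F_t=\Phi-1$ we have
\[
t\,d(\Phi A)=\Phi-1-t^2A\Phi A,\qquad
\partial_t(t\Phi A)=\Phi^2A+t^2\Phi A^2\Phi A .
\]
The expression in braces is therefore $2\Phi A\Phi-\Phi A-\partial_t(t\Phi A)$, and
\begin{equation}
Z'=2(1-t)\Phi A\Phi+[A,\Phi]-\partial_t\left[t(1-t)\Phi A\right].
\end{equation}
The second term is $d$-closed, and the third integrates to zero over $[0,1]$. Substituting the first term and (\ref{W}) in (\ref{odd1}), we arrive at
\begin{equation}\label{BZ}
\boxed{\ \lim_{\Lambda\to\infty}\cA^{\rm odd}=\frac1{n!}\Big(\frac i{2\pi}\Big)^n\int_0^1dt\,(1-t)\int\tr\Big[c\;d\sum_{j=0}^{n-1}F_t^{\,j}A\,F_t^{\,n-1-j}\Big].\ }
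\end{equation}
This is the descent polynomial of \cite{ZWZ,BZ}, with no additional counterterm. Its homotopy parameter is $t=1-\epsilon^2$. For $n=2$ it reduces to $-\frac1{24\pi^2}\int\tr c\,d(A\,dA+\frac12A^3)$, in agreement with \cite{BoV} up to conventions. Equations (\ref{BZ}) and (\ref{MK}) prove (i).

It follows that all the dependence on the profile is contained in $\delta M^{\rm even}_{12}$.

\subsection{Two dimensions}

In $\cA^{\rm even}$ the terms without derivatives cancel, by cyclicity of the spinor trace. The only term left up to weight two comes from $\frac12\Tr c\,(KVH-HVK)$. It equals
\[
-\frac12\int\tr(c\,\partial_\mu A_\nu)\int\frac{d^2p}{(2\pi)^2}\,
\tr\gamma^\nu\Big(h\frac{\partial K}{\partial p_\mu}-K\frac{\partial h}{\partial p_\mu}\Big).
\]
After an integration by parts, the momentum integral is $-\frac1\pi\delta^{\mu\nu}\int_0^1t\,dt$. Adding (\ref{BZ}), we find for every profile and every $\fg$
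\begin{equation}\label{two}
\lim_{\Lambda\to\infty}\cA=\frac1{4\pi}\int d^2x\,\tr c\left(\partial_\mu A_\mu+i\epsilon^{\mu\nu}\partial_\mu A_\nu\right).
\end{equation}
For $\fg=\mathfrak u(1)$ this is the CSM anomaly of \cite{Abreu}, up to the conventions for charge and chirality.

\subsection{Four dimensions}

We evaluate (\ref{Meven}) up to weight four. The term $k=1$ is odd in $p$ and vanishes. The term $k=2$ is $-\frac14\tr A_\mu(q)A_\nu(-q)\,\Pi_{12}^{\mu\nu}(q)$, summed over $q$, where
\[
\Pi^{\mu\nu}(q)=\int\frac{d^4p}{(2\pi)^4}\tr\left[\gamma^\mu h(p)\gamma^\nu h(p+q)\right].
\]
In the difference of two profiles we may integrate by parts. We may also drop the terms $t^j\dot t\,ds$, whose integrals do not depend on the profile.

At order $q^2$ we thus replace $h_\alpha(p)h_\beta(p+q)$, where $h_\alpha=tp_\alpha/p^2$, by $-\frac12(q\cdot\partial h_\alpha)(q\cdot\partial h_\beta)$. The angular average of $p^4(q\cdot\partial h_\alpha)(q\cdot\partial h_\beta)$ is
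\[
t\dot t\,q_\alpha q_\beta+\tfrac16(\dot t-t)^2\left(2q_\alpha q_\beta+q^2\delta_{\alpha\beta}\right).
\]
The contraction of the last tensor with $\tr\gamma^\mu\gamma^\alpha\gamma^\nu\gamma^\beta$ is $-16(q^2\delta^{\mu\nu}-q^\mu q^\nu)$. At order $q^0$ the averaged integrand is $-2\delta^{\mu\nu}t^2/p^2$. With the measure $p^4ds/16\pi^2$ we get
\begin{equation}\label{Pi}
16\pi^2\,\Pi^{\mu\nu}_{12}=-2\Lambda^2\delta^{\mu\nu}\int(t^2)_{12}\,dy+\tfrac43Q_2\,(q^2\delta^{\mu\nu}-q^\mu q^\nu),\qquad
Q_2=\int(t^2+\dot t^2)_{12}\,ds .
\end{equation}
The finite quadratic term is therefore $Q_2L_2$, with $L_2=-\frac1{96\pi^2}\int\tr f_{\mu\nu}f_{\mu\nu}$ and $f_{\mu\nu}=\partial_\mu A_\nu-\partial_\nu A_\mu$.

The term $k=3$ has one derivative, so its radial integrand is a combination of $t^3$ and $t^2\dot t$. The term $k=4$ has no derivative. These two terms are thus $Q_3L_3$ and $Q_4L_4$, where $Q_k=\int(t^k)_{12}\,ds$ and the functionals $L_3,L_4$ do not depend on the profiles.

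To find them we use a simple fact: a gauge invariant local functional of weight four that begins at cubic or quartic order is zero. Indeed, its lowest vertex is transverse in each leg. Differentiating the transversality condition shows that the vertex vanishes when any one momentum does. This is impossible for a non-zero polynomial of degree at most one in two or more independent momenta.

Now choose $K_2(y)=K_1(e^ay)$. This only rescales $\Lambda$, so the finite part of the anomaly does not change, while $Q_2=Q_3=Q_4=-a$. Hence $L_2+L_3+L_4$ is gauge invariant. By the fact just proved it equals $-\frac1{96\pi^2}\int\tr F_{\mu\nu}F_{\mu\nu}$, where $F_{\mu\nu}=f_{\mu\nu}+[A_\mu,A_\nu]$.

Returning to general profiles, we subtract the invariant $Q_3(L_2+L_3+L_4)$ from the counterterm, and define the convergent integrals
\begin{equation}\label{mJE}
m=\int_0^\infty(1-t^2)\,dy,\qquad
J=\int_{-\infty}^\infty t^3(1-t)\,ds,\qquad
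E=\int_{-\infty}^\infty\left[\dot t^2+t^2(1-t)^2\right]ds .
\end{equation}
Since $Q_2-Q_3=(E+J)_{12}$ and $Q_4-Q_3=-J_{12}$, we obtain, up to $O(\Lambda^{-2})$,
\begin{equation}\label{four}
\boxed{\ \cA_1-\cA_2=-\frac1{96\pi^2}\,\delta\int d^4x\,\tr\Big(3\Lambda^2m_{12}\,A_\mu A_\mu+(E+J)_{12}\,f_{\mu\nu}f_{\mu\nu}-J_{12}\,[A_\mu,A_\nu][A_\mu,A_\nu]\Big).\ }
\end{equation}

For abelian $\fg$ the finite part of (\ref{four}) is zero. For non-abelian $\fg$, suppose that $\int\tr(\lambda f^2+\mu[A,A]^2)$ is invariant. Subtracting $\lambda\int\tr F^2$ and using the same fact, we see that
\[
\int\tr\left(-2\lambda f_{\mu\nu}[A_\mu,A_\nu]+(\mu-\lambda)[A_\mu,A_\nu]^2\right)=0 .
\]
The cubic and quartic Yang-Mills vertices are non-zero, so $\lambda=\mu=0$. The mass term is not invariant either. Two profiles therefore give the same anomaly exactly when their triples $(m,J,E)$ coincide.

As an example, take $K=e^{-y^j}$, which corresponds to a differential regulator of order $2j$. Frullani's integral gives
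\begin{equation}
J=\frac1j\ln\frac{32}{27},\qquad E=\frac j4+\frac1j\ln\frac98 .
\end{equation}
No two of these regulators give the same finite anomaly.

It remains to find which triples occur. The functional $E$ is the energy of a kink in a double-well potential, and Bogomolny's rearrangement \cite{Bog} gives
\begin{equation}\label{bog}
E=\int\left[\dot t-t(1-t)\right]^2ds+2\int_0^1t(1-t)\,dt\ \ge\ \frac13 .
\end{equation}
Equality requires $K=(1+y/y_0)^{-1}$, which does not decrease rapidly. So $E>1/3$ for every profile.

Conversely, let $(m_*,J_*,E_*)$ be given with $E_*>1/3$. Cutting off the tail of the kink, we get a compactly supported profile with values $J_0$ and $E_0<E_*$. If we add to $K$ a function $b(s)$ supported where $K=0$, then $m$, $J$ and $E$ change respectively by
\[
\int(2b-b^2)e^s\,ds,\qquad\int b(1-b)^3ds,\qquad\int\left[\dot b^2+b^2(1-b)^2\right]ds .
\]
Fix a non-zero smooth bump $\varphi\ge0$ supported in $(0,1)$, and add three functions with disjoint supports,
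\[
b_1=\frac{\kappa_1}L\,\varphi\Big(\frac{s-s_1}L\Big),\qquad
b_2=\frac{\sqrt{\kappa_2}}L\,\varphi(s-s_2)\sin Ls,\qquad
b_3=\kappa_3\,\varphi(s-s_3).
\]
Let $(\kappa_1,\kappa_2)$ range over a compact rectangle with $\kappa_2>0$. For each $L$, take $s_3$ so large that the quadratic equation $m=m_*$ has a root $\kappa_3$ with $|\kappa_3|<1/L$, continuous on the rectangle. This is possible because the change of $m$ due to $b_3$ is proportional to $e^{s_3}$. Then, uniformly as $L\to\infty$,
\[
(J,E)\longrightarrow\Big(J_0+\kappa_1\int\varphi,\ \ E_0+\frac{\kappa_2}2\int\varphi^2\Big).
\]
Choose the rectangle so that its image under this affine map contains $(J_*,E_*)$ in its interior. For large $L$ the Poincar\'e-Miranda theorem gives a point where $(J,E)=(J_*,E_*)$. Thus every triple with $E>1/3$ occurs.

The kink itself has a simple meaning. For $K=(1+y)^{-1}$ we have $H=-D_0(\Lambda^2-D_0^2)^{-1}$, and the two operators in (\ref{anom}) become
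\begin{equation}
\frac{\Lambda^2}{\Lambda^2-D_0D_A},\qquad\frac{\Lambda^2}{\Lambda^2-D_AD_0}.
\end{equation}
These are the operators of the PV scheme in which the regulator field has a Dirac mass with a free partner of opposite chirality. By the PV anomaly we mean their term of weight four.

Its coefficients are the limits of those of the profiles $e^{-\varepsilon y}/(1+y)$ as $\varepsilon\to0$. Indeed, every monomial in the radial integrands contains $K$ or one of its $s$-derivatives, and also $t$ or one of its $s$-derivatives. It is therefore $O(e^{-|s|})$ uniformly in $\varepsilon$. The finite part of (\ref{four}) then applies to the PV anomaly, with $J=E=1/3$. By (\ref{bog}), no profile reproduces it when $\fg$ is non-abelian. This proves (iii).

\subsection{Six and more dimensions}

Suppose that $K_1$ and $K_2$ give the same finite anomaly. Then the finite part $M$ of (\ref{Meven}) is gauge invariant. We test it on
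\begin{equation}
A=X\,a(x^1)\,dx^1 ,
\end{equation}
where $0\ne X\in\fg$ and $a$ is a non-zero real periodic function with zero mean. The ray $uA$ lies in the gauge orbit of zero, so $M[uA]=0$ for all $u$. Each homogeneous part of $M$ therefore vanishes on $A$. We compute the part of degree $k=2n-2$, which has two derivatives.

Write $p_1=|p|\cos\vartheta$ and $|p_\perp|=|p|\sin\vartheta$. We have $\slashed p^{-1}\gamma^1=(p_1+\gamma^1\slashed p_\perp)^{-1}$. The matrix $\gamma^1\slashed p_\perp$ does not depend on $p_1$, and its eigenvalues are $\pm i|p_\perp|$, each with multiplicity $2^{n-1}$. The loop thus reduces to a scalar loop with vertex $a$ and propagator
\[
\eta=\frac t{p_1+i|p_\perp|},
\]
plus the same loop with $\bar\eta$. The common factor is $2^{n-1}\tr(iX)^k\neq0$.

Let the $k$ lines carry the momenta $p_1+w_i$, and let a prime on $\eta$ denote $\partial/\partial p_1$. After an integration by parts, the second-order term of $\prod_i\eta(p_1+w_i)$ is
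\[
-\tfrac12\,\eta^{k-2}\eta'^2\sum_{i<j}(w_i-w_j)^2 .
\]
For $j-i=l$, the factor $(w_i-w_j)^2$ produces $\int\partial_1(a^l)\,\partial_1(a^{k-l})=l(k-l)\int a^{k-2}(\partial_1a)^2$. All these numbers are positive. Up to a non-zero factor independent of the profiles, the part of $M$ of degree $k$ is then
\begin{equation}\label{ang}
{\rm Re}\int d^{2n}p\,\left(\eta^{k-2}\eta'^2\right)_{12}\ \propto\
{\rm Re}\int ds\int_0^\pi d\vartheta\,\sin^k\vartheta\;e^{-ik\vartheta}\Big(t^{k-2}\left(2\dot t\cos\vartheta-te^{-i\vartheta}\right)^2\Big)_{12}.
\end{equation}

The binomial expansion of $\sin^k\vartheta$ shows that $\int_0^\pi\sin^k\vartheta\cos j\vartheta\,d\vartheta$ equals $0$, $C$ and $-kC$ for $j=k+2$, $k$ and $k-2$ respectively, where $C=\pi(-1/4)^{k/2}$. Hence the term $t^k$ in (\ref{ang}) vanishes. The term $t^{k-1}\dot t$ cancels between the two profiles. For the term with $\dot t^2$ we use
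\[
4\cos^2\vartheta\cos k\vartheta=2\cos k\vartheta+\cos(k+2)\vartheta+\cos(k-2)\vartheta ,
\]
which gives $(2-k)C$. The right side of (\ref{ang}) is therefore
\begin{equation}\label{six}
\boxed{\ (4-2n)\,C\,I_{12},\qquad I=\int_{-\infty}^\infty t^{2n-4}\,\dot t^2\,ds .\ }
\end{equation}

In four dimensions this vanishes, as (\ref{four}) requires. For $2n\ge6$, equal finite anomalies require equal values of $I$, whatever $\fg$ is. For $K=e^{-y^j}$ the integral $I$ is a positive constant times $j$. These regulators thus give pairwise different finite anomalies, even for an abelian field. Together with (\ref{two}) and (\ref{four}), this proves (ii).

\subsection{The Fujikawa regulator}

For $B\ne0$, equation (\ref{M12}) relates the anomaly to the one found above by an explicit counterterm, in every dimension. We evaluate the result for $2n=2$, the case of \cite{Abreu}.

Expression (\ref{anom}) is invariant under simultaneous gauge transformations of $A$, $B$ and $c$. Its term of weight two is therefore a combination of the curvature $F_B$, the covariant derivative of $v=A-B$, and $vv$, with constant coefficients. The case $B=0$, which is (\ref{two}), fixes the last two kinds of term. The case $v=0$ is Fujikawa's trace $\Tr\gamma_*cK\to\frac i{2\pi}\int\tr cF_B$ \cite{Fuji}, and it fixes the first.

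With the notation $X_\pm=X_1\pm iX_2$, the density is $\frac1{4\pi}\tr c\,\big(2i(F_B)_{12}+\partial_-v_++[B_-,v_+]\big)$, where $12$ now denotes space-time indices. Since $2i(F_B)_{12}=\partial_-B_+-\partial_+B_-+[B_-,B_+]$, we obtain for every profile
\begin{equation}\label{fuji}
\lim_{\Lambda\to\infty}\cA=\frac1{4\pi}\int d^2x\,\tr c\left(\partial_-A_+-\partial_+B_--[A_+,B_-]\right).
\end{equation}
This differs from (\ref{two}) by the variation of $\frac1{4\pi}\int\tr A_+B_-$. At $A=B$ it takes the value of the covariant anomaly.

In the CSM, (\ref{fuji}) coincides with (\ref{two}) only if $\partial_+B_-=0$. The Fujikawa factor is used differently in \cite{Abreu}, where it is inserted in a trace that already has weight two. The gauge field inside that factor cannot then contribute to the limit.

\section{Conclusions}

We have determined when the anomaly of a Weyl fermion in the non-local BV formalism is independent of the cutoff profile as an expression, and not only as a cohomology class. The parity-odd part always is. Its loop integral is the integral of a differential form, and the radial integration is the transgression integral of the descent equations. The whole finite anomaly is independent of the profile only in two dimensions and in the four-dimensional abelian theory. The agreement found in \cite{Abreu} belongs to the first of these two cases.

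In the four-dimensional non-abelian theory the anomaly retains exactly three numbers of the profile. They are subject to the single constraint $E>1/3$, and the PV regulator is the kink that saturates the bound.

Our results concern the fermion loop in an external field, on a flat space and with a trivial bundle. Loops of gauge fields and ghosts were not considered. For $2n\ge6$ we found one integral of the profile that the finite anomaly always detects, which is enough for the criterion (ii). A complete list of such integrals, analogous to (\ref{mJE}), and the inequalities among them remain to be found.

\end{document}
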